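\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the quenched exponential law\\ for the local time of random walks on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_t$ be the time that two independent centered finite variance random walks $X$ and $Y$ on $\Z^2$ spend
together up to time $t$. G\"artner and Sun proved that, for almost every path of $Y$, the conditional law of
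$L_t/\log t$ tends to an exponential law, with convergence of all moments. We give a short proof which treats
discrete and continuous time at once. The first conditional moment concentrates because the increments of $Y$ are
exchangeable, and the higher moments reduce to the first by the triangle inequality. No estimate on differences
of transition probabilities is needed.
\end{abstract}

\section{Introduction}

A theorem of Erd\H{o}s and Taylor \cite{ET60} says that the number of visits of the planar simple random walk to
its starting point is, on a logarithmic scale, asymptotically exponential. We recall its general form. All random
walks in this paper start at the origin, and their time set $T$ is either $\{0,1,2,\ldots\}$ or $[0,\infty)$. The
{\it covariance matrix} of a walk is that of a single jump. For an interval $I$, the symbol $\int_I ds$ stands for
the Lebesgue integral in continuous time and for the sum over $s\in I\cap T$ in discrete time. Multiple integrals
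are read in the same way.

\begin{teo}\label{T:ET}{\bf [Erd\H{o}s--Taylor]}
Consider an irreducible random walk $Z$ on $\Z^2$ with zero mean, finite variance, covariance matrix $Q$ and jump
rate $r$, where $r=1$ in discrete time. As $t\to\infty$, the variable
$\frac{2\pi r\sqrt{\det Q}}{\log t}\int_{[0,t]}1_{\{Z_s=0\}}\,ds$ converges, in law and in all moments, to an
exponential variable of mean $1$.
\end{teo}

When $Z=X-Y$ for two independent walks $X$ and $Y$, the integral above is their collision local time
\[
L_t=\int_{[0,t]}1_{\{X_s=Y_s\}}\,ds,\qquad t\in[0,\infty).
\]
G\"artner and Sun \cite[Theorem 1.2]{GS09} showed that the limit is unchanged if the path of $Y$ is frozen. Our aim
is a simpler proof of their result. Below, $\E[\,\cdot\,|Y]$ means integration over $X$ with $Y$ held fixed.

\begin{teo}\label{T:main}{\bf [Quenched exponential law]}
Suppose that $X$ and $Y$ are independent random walks on $\Z^2$ with zero mean and finite variance, and that $X$,
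$Y$ and $Z=X-Y$ are irreducible. Write $Q$ for the covariance matrix of $Z$. In continuous time put
$r=\kappa+\rho$, where $\kappa,\rho>0$ are the jump rates of $X$ and $Y$, and in discrete time put $r=1$. Then for
almost every $Y$,
\begin{equation}\label{main}
\lim_{t\to\infty}\E\bigg[\Big(\frac{2\pi r\sqrt{\det Q}\,L_t}{\log t}\Big)^k\,\bigg|\,Y\bigg]=k!
\qquad\text{for all }k\in\N,
\end{equation}
and the conditional law of $2\pi r\sqrt{\det Q}\,L_t/\log t$ given $Y$ converges weakly to the exponential law of
mean $1$.
\end{teo}

\noindent
{\bf Remark.} The argument in Sec.\ \ref{S3} applies to any two independent walks that satisfy (\ref{sup}) and
(\ref{green}) below for some $K,a>0$, with $1/a$ in place of $2\pi r\sqrt{\det Q}$. It thus covers $Y\equiv0$, which
is Theorem \ref{T:ET}. It also covers reducible $Z$, for which (\ref{green}) is obtained after identifying the
lattice of $Z$ with $\Z^2$. For two discrete time simple random walks, $a=1/\pi$.
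\medskip

\noindent
{\bf Remark.} Estimate (\ref{L2}) below gives $\Var(\E[L_t^k|Y])=O(\log^{2k-1}t)$. This slightly sharpens the bound
$o(\log^{2k-1+\epsilon}t)$, $\epsilon>0$, of \cite{GS09}.
\medskip

Theorem \ref{T:main} was motivated by the parabolic Anderson model with one moving catalyst and by the random walk
pinning model; see Birkner and Sun \cite{BS10} for both. Theorem \ref{T:ET} has since been extended to the pairwise
collisions of several walks by Lygkonis and Zygouras \cite{LZ22}, and to the space-time measure of collisions by
Nakajima and Noda \cite{NN26}. These two extensions average over all the walks.

The only earlier proof of Theorem \ref{T:main} that we know is the original one. It bounds the variance of
$\E[L_t^k|Y]$ by a martingale decomposition, resampling one increment of $Y$ at a time. Since this displaces the
whole future of $Y$, it calls for a sharp bound on $\sum_n|\P(Z_n=x)-\P(Z_n=x')|$, which is derived from a finite
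range coupling and a higher order expansion in the local central limit theorem. A rearrangement inequality is used
as well, and continuous time takes an additional argument.

We keep the outer scheme of \cite{GS09}, namely an $L^2$ bound for each conditional moment followed by
interpolation along a sparse sequence of times, but we obtain the $L^2$ bound from two observations. First,
$\E[L_t|Y]=\int_{[0,t]}p_s(Y_s)\,ds$, where $p_s$ is the transition kernel of $X$, and {\it arbitrary} functions of
$Y_s$ and $Y_u$ have correlation $O(\sqrt{s/u})$ for $s\leq u$. So only the size of $p_s$ matters, and not its
smoothness. Second, the $k$-th moment is an integral over the $k$ gaps between collision times, and integrating out
the last gap produces a time-shifted copy of the first moment. The other factors have deterministic bounds, so their
dependence on this copy can be ignored.

Several ingredients are borrowed. The correlation bound is a crude form of a theorem of Dembo, Kagan and Shepp
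\cite{DKS01}, who showed that the maximal correlation between the $m$-th and $n$-th partial sums of non-degenerate
square integrable i.i.d.\ real variables is $\sqrt{m/n}$ for $m\leq n$. We prove the form we need. Summing such a
bound against logarithmic weights is the usual route to the almost sure central limit theorem, as in Lacey and
Philipp \cite{LP90}. Writing moments of occupation times as integrals over gaps is classical (see Darling and Kac
\cite{DK57}), and related expansions with $Y$ frozen are used for the pinning model in \cite{BS10}. The comparison
with two cubes in (\ref{sandwich}) is adapted from the proof of Theorem \ref{T:ET} given in \cite{GS09}.

\section{Preliminary Lemmas}

We need two lemmas. The first is the correlation bound. The second records two textbook consequences of the local
central limit theorem.

\begin{lem}\label{L:corr}
Let $Y$ be any random walk on $\Z^2$, and let $f,g:\Z^2\to\R$ be bounded. For $s,u\in T$ with $0<s\leq u$,
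\begin{equation}\label{corr}
\big|\Cov\big(f(Y_s),g(Y_u)\big)\big|\leq\sqrt{2s/u}\;\Vert f\Vert_\infty\Vert g\Vert_\infty.
\end{equation}
\end{lem}

\begin{lem}\label{L:std}
In the setting of Theorem \ref{T:main}, let $p_s(x)=\P(X_s=x)$ and $G_t=\int_{[0,t]}\P(Z_s=0)\,ds$. There is a
constant $K<\infty$ such that
\begin{equation}\label{sup}
p_s(x)\leq\frac{K}{1+s}\qquad\text{for all }s\in T,\ x\in\Z^2.
\end{equation}
Moreover,
\begin{equation}\label{green}
\lim_{t\to\infty}\frac{G_t}{\log t}=a,\qquad\text{where }a=\frac{1}{2\pi r\sqrt{\det Q}}.
\end{equation}
\end{lem}

\noindent
{\bf Proof of Lemma \ref{L:corr}.} Let $m=\lfloor u/s\rfloor\geq u/(2s)$, and let $D_j=Y_{js}-Y_{(j-1)s}$ for
$1\leq j\leq m$. The $D_j$ are i.i.d., and $Y_u$ is their sum plus an independent remainder. Hence each pair
$(D_j,Y_u)$ has the law of $(Y_s,Y_u)$. By Cauchy--Schwarz and the independence of the $D_j$,
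\[
m\,\big|\Cov\big(f(Y_s),g(Y_u)\big)\big|=\Big|\Cov\Big(\sum_{j=1}^m f(D_j),\,g(Y_u)\Big)\Big|
\leq\sqrt m\,\Vert f\Vert_\infty\Vert g\Vert_\infty.
\]
Dividing by $m$ gives (\ref{corr}).
\qed

Lemma \ref{L:std} is well known. We derive it only to show that periodicity and continuous time cause no trouble,
starting from the following basic statement (Spitzer \cite[Sec.\ 7, P9]{S76}).

\begin{teo}\label{T:LCLT}{\bf [Local central limit theorem]}
If $S$ is an irreducible aperiodic discrete time random walk on $\Z^2$ with zero mean, finite variance and
covariance matrix $\Gamma$, then
\[
\lim_{n\to\infty}\,\sup_{x\in\Z^2}\Big|2\pi n\sqrt{\det\Gamma}\;\P(S_n=x)-e^{-x\cdot\Gamma^{-1}x/(2n)}\Big|=0.
\]
\end{teo}

\noindent
{\bf Proof of Lemma \ref{L:std}.} Let $W$ be $X$ or $Z$, let $\Gamma$ be the covariance matrix of the vector $W_1$,
and let $d$ be the period of $W$, with $d=1$ in continuous time. The sites accessible to $(W_{dn})_{n\geq0}$ form a
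subgroup of $\Z^2$ whose cosets are the $d$ cyclic classes. This subgroup is therefore $B\Z^2$ for a matrix $B$ with
$|\det B|=d$. The walk $(B^{-1}W_{dn})_{n\geq0}$ is irreducible and aperiodic, and its covariance matrix
$dB^{-1}\Gamma(B^{-1})^{\top}$ has determinant $\det\Gamma$. By Theorem \ref{T:LCLT},
\begin{equation}\label{skeleton}
\sup_{n\geq0,\,x\in\Z^2}(1+n)\,\P(W_{dn}=x)<\infty,\qquad
\lim_{n\to\infty}n\,\P(W_{dn}=x)=\frac{1}{2\pi\sqrt{\det\Gamma}}\quad\text{for }x\in B\Z^2.
\end{equation}
Taking $W=X$ gives (\ref{sup}), because $\sup_x p_s(x)$ is non-increasing in $s$. For $W=Z$ we have $\Gamma=rQ$, so
the limit in (\ref{skeleton}) equals $a$. In discrete time, $\P(Z_s=0)$ vanishes unless $d$ divides $s$, and
(\ref{green}) follows by summation. In continuous time it follows by summation from
\[
n(G_{n+1}-G_n)=\int_0^1\sum_{x\in\Z^2}\P(Z_h=-x)\;n\,\P(Z_n=x)\,dh\ \underset{n\to\infty}{\longrightarrow}\ a,
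\]
which holds by (\ref{skeleton}) and bounded convergence.
\qed

\section{Proof of Theorem \ref{T:main}}\label{S3}

We bound the variance of the first conditional moment, transfer the bound to the higher moments, and then pass to
almost sure convergence. Let $\Vert\cdot\Vert_2$ be the $L^2$ norm with respect to the law of $Y$, and put
\[
H_t=\int_{[0,t]}\frac{K}{1+s}\,ds,
\]
so that $H_t=O(\log t)$ as $t\to\infty$. Since $\P(Z_s=0)=\E[p_s(Y_s)]$, the bound (\ref{sup}) gives $G_t\leq H_t$.

\bigskip
\noindent
{\bf Variance bound for the first moment.} For $v\in T$, define
\[
A_t(v)=\int_{[0,t]}p_s(Y_{v+s}-Y_v)\,ds.
\]
For every $v$, this variable has the law of $A_t(0)=\E[L_t|Y]$, whose mean is $G_t$. We expand the variance of
$A_t(0)$ into covariances, noting that $p_0(Y_0)$ is constant. By Lemma \ref{L:corr} and (\ref{sup}),
\begin{align}
\Vert A_t(v)-G_t\Vert_2^2
&\leq2\int_{(0,t]}\int_{(0,u]}\big|\Cov\big(p_s(Y_s),p_u(Y_u)\big)\big|\,ds\,du\nonumber\\
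&\leq2\int_{(0,t]}\frac{K}{1+u}\int_{(0,u]}\sqrt{\frac{2s}{u}}\;\frac{K}{s}\,ds\,du\ \leq\ 6KH_t.\label{first}
\end{align}
The last step uses $\int_{(0,u]}s^{-1/2}ds\leq2\sqrt u$, which is valid for sums as well as integrals.

\bigskip
\noindent
{\bf Reduction of the higher moments to the first.} Given gaps ${\bf s}=(s_1,\ldots,s_k)\in T^k$, let $v_0=0$ and
$v_j=s_1+\cdots+s_j$. By the Markov property of $X$ and (\ref{sup}), the conditional probability given $Y$ of
collisions at all of the times $v_1,\ldots,v_k$ is
\begin{equation}\label{w}
w_k({\bf s}):=\prod_{j=1}^k p_{s_j}(Y_{v_j}-Y_{v_{j-1}})\ \leq\ \prod_{j=1}^k\frac{K}{1+s_j}.
\end{equation}
Set $M_k(t)=\int_{[0,t]^k}w_k({\bf s})\,d{\bf s}$, so that $M_1(t)=A_t(0)$. Integrating out the last gap in
$M_{k+1}(t)$ yields
\[
M_{k+1}(t)-G_tM_k(t)=\int_{[0,t]^k}w_k({\bf s})\,\big(A_t(v_k)-G_t\big)\,d{\bf s}.
\]
The bound in (\ref{w}) is deterministic. Hence the triangle inequality in $L^2$ and (\ref{first}) give
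\[
\Vert M_{k+1}(t)-G_tM_k(t)\Vert_2
\leq\int_{[0,t]^k}\Big(\prod_{j=1}^k\frac{K}{1+s_j}\Big)\Vert A_t(v_k)-G_t\Vert_2\,d{\bf s}
\leq\sqrt{6K}\,H_t^{k+1/2}.
\]
As $G_t\leq H_t$, induction on $k$, starting from (\ref{first}), shows that
\begin{equation}\label{Mk}
\Vert M_k(t)-G_t^k\Vert_2\leq k\sqrt{6K}\,H_t^{k-1/2}.
\end{equation}

We now compare $M_k(t)$ with the $k$-th moment, for $t\geq k$. Expand $L_t^k$ and order the $k$ collision times.
This shows that $\E[L_t^k|Y]/k!$ lies between the integrals of $w_k$ over $\{0\leq v_1<\cdots<v_k\leq t\}$ and over
$\{0\leq v_1\leq\cdots\leq v_k\leq t\}$. In terms of the gaps, the first region contains $[1,t/k]^k$ and the second
is contained in $[0,t]^k$. Thus
\begin{equation}\label{sandwich}
\int_{[1,t/k]^k}w_k({\bf s})\,d{\bf s}\ \leq\ \frac{\E[L_t^k|Y]}{k!}\ \leq\ M_k(t).
\end{equation}
A point of the larger cube outside the smaller one has a coordinate in $[0,1)\cup(t/k,t]$, and the integral of
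$K/(1+s)$ over this set is at most $K+kK$. By (\ref{w}), the outer terms of (\ref{sandwich}) therefore differ by at
most $k(k+1)KH_t^{k-1}$, whatever the path of $Y$. Combining this with (\ref{Mk}), we find a constant $C_k$,
independent of $t$, such that
\begin{equation}\label{L2}
\big\Vert\,\E[L_t^k|Y]-k!\,G_t^k\,\big\Vert_2\leq C_k(\log t)^{k-1/2}\qquad\text{for all }t\geq k+1.
\end{equation}

\bigskip
\noindent
{\bf Almost sure convergence.} Fix $k\in\N$, write $F(t)=\E[L_t^k|Y]$, and let $t_m=e^{m^2}$. By (\ref{L2}),
\[
\E\bigg[\sum_{m\geq k}\Big(\frac{F(t_m)-k!\,G_{t_m}^k}{(\log t_m)^k}\Big)^2\bigg]
\leq\sum_{m\geq k}\frac{C_k^2}{m^2}<\infty.
\]
So the terms of the series on the left tend to $0$ almost surely, and by (\ref{green}),
$F(t_m)/(\log t_m)^k\to k!\,a^k$ almost surely. For every path of $Y$ the function $F$ is non-decreasing, whence
\[
\frac{F(t_m)}{(\log t_{m+1})^k}\leq\frac{F(t)}{(\log t)^k}\leq\frac{F(t_{m+1})}{(\log t_m)^k}
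\qquad\text{for }t_m\leq t\leq t_{m+1}.
\]
Since $\log t_{m+1}/\log t_m\to1$, it follows that $F(t)/(\log t)^k\to k!\,a^k$ almost surely. Discarding one null
set for each $k$ proves (\ref{main}). Finally, the exponential law of mean $1$ is determined by its moments $k!$, so
the conditional laws converge weakly to it for every path of $Y$ that satisfies (\ref{main}).
\qed

\end{document}
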